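\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage, ytableau}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mo}{\mathcal{O}}
\newcommand{\SP}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{One fixed point and the $K$-theory of $OG(n,2n+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamaker, Keilthy, Patrias, Webster, Zhang and Zhou proved that the generating functions $K_\lambda$ of weak set-valued shifted tableaux represent the Schubert structure sheaves of the maximal orthogonal Grassmannian.
We give a short proof of their theorem.
After a specialization of the torus characters, $K_\lambda$ is, up to sign, the restriction of a Schubert class to one torus fixed point of a larger Grassmannian.
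Restriction is a ring homomorphism, so the two families have the same structure constants up to sign.
The symmetry of $K_\lambda$ comes from the stabilizer of the point.
The proof uses no insertion, jeu de taquin, Pieri rule or Yang--Baxter equation.
\end{abstract}
\maketitle

\section{Introduction}

In~\cite{HKPWZZ}, Hamaker, Keilthy, Patrias, Webster, Zhang and Zhou attach to each strict partition $\lambda$ a tableau generating function $K_\lambda$, the \emph{weak shifted stable Grothendieck polynomial}.
Their main result is that these power series represent the Schubert basis in the $K$-theory of $X_n=OG(n,2n+1)$.
Our purpose is to prove this by computing a single restriction to a torus fixed point.

Let $\SP_n$ be the set of strict partitions with all parts at most $n$.
The Schubert structure sheaves $\mo_\lambda$ with $\lambda\in\SP_n$ form a $\Z$-basis of the Grothendieck ring $K(X_n)$.
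We put $\mo_\lambda=0$ for all other strict partitions, and define integers $c^\nu_{\lambda,\mu}$ by
\begin{equation}\label{eq:c}
\mo_\lambda\cdot\mo_\mu=\sum_{\nu\in\SP_n}(-1)^{|\nu|-|\lambda|-|\mu|}\,c^\nu_{\lambda,\mu}\,\mo_\nu .
\end{equation}
They do not depend on $n\ge\nu_1$ (see Lemma~\ref{lem:stable}).
We prove the following two results, which are Theorems~1.1 and~1.2 of~\cite{HKPWZZ}.
In the second we make the signs explicit and add a bound on $\nu$.

\begin{thm}\label{t:sym}
For every strict partition $\lambda$, the series $K_\lambda$ is symmetric.
\end{thm}

\begin{thm}\label{t:main}
The series $K_\lambda$ are linearly independent and satisfy
\[
K_\lambda K_\mu=\sum_\nu c^\nu_{\lambda,\mu}K_\nu ,
\]
where only the finitely many $\nu$ with $\nu_1\le\lambda_1+\mu_1$ can contribute.
Thus their $\Z$-span $\Gamma$ is a ring, and for every $n$ the map
\[
\Gamma\to K(X_n),\qquad K_\lambda\mapsto(-1)^{|\lambda|}\mo_\lambda
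\]
is a surjective ring homomorphism whose kernel is spanned by the $K_\lambda$ with $\lambda_1>n$.
\end{thm}

The proof rests on the fact that the sequence
\[
n-1,\ \dots,\ 1,\ 0,\ 1,\ \dots,\ n-1
\]
has two meanings.
It is the order in which the letters $k'$ and $k$ are written along the diagonals of a shifted tableau.
It is also a word in the simple reflections of type $B$ for the element that changes the sign of the $n$th coordinate.
We change the signs of the last $m$ coordinates of the base point of $X_{n+m}$ and restrict a Schubert class to the resulting point, one simple reflection at a time.
Once the first $n$ torus characters are set to $1$, this computation lists the tableaux counted by $K_\lambda(x_1,\dots,x_m)$.
The inputs from geometry are three standard facts that hold for all flag varieties: the localization theorem, the Bruhat decomposition, and the rationality of the singularities of Schubert varieties.

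The argument in~\cite{HKPWZZ} is quite different.
It identifies shifted Hecke insertion with shifted $K$-jeu de taquin, shows that the insertion preserves descents, and builds an algebra of weak $K$-Knuth classes.
This yields a Littlewood-Richardson rule for the $K_\lambda$, which is then matched with the rule for $K(X_n)$ due to Clifford, Thomas and Yong~\cite{CTY} and Buch and Samuel~\cite{BS}.
That rule in turn rests on the Pieri formula of Buch and Ravikumar~\cite{BRav}.
None of these results enters our proofs of Theorems~\ref{t:sym} and~\ref{t:main}.

The closest earlier work is that of Ikeda and Naruse~\cite{IN}, whose functions $GP_\lambda$ differ from the $K_\lambda$ by a sign and a change of variables.
They define factorial versions of $GP_\lambda$ by a Hall--Littlewood type formula, establish vanishing properties and divided difference equations, and conclude that all restrictions of Schubert classes to fixed points are values of these functions.
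Their tableau formula is a further theorem.
Our key identity, Proposition~\ref{prop:key}(a), is a consequence of their results.
The point here is that it can be proved directly from the tableaux, without factorial functions, and that it suffices for the theorem.
The finiteness of the expansion was conjectured in~\cite{IN} and first deduced from~\cite{CTY}; see~\cite[Section~1.5]{LM} for other proofs.
We obtain it by looking at the degree in one variable.

Our tools are also known.
The restriction formula that we reprove in Section~\ref{sec:restr} is due to Graham~\cite{Gra} and Willems~\cite{Wil}, and the recursion behind it goes back to Kostant and Kumar~\cite{KK} (see also~\cite{MNS}).
Graham and Kreiman~\cite{GK} apply it to $X_n$ with other words, and obtain other tableaux.
The operator product~\eqref{eq:A} comes from Fomin and Kirillov~\cite{FK} and, in $K$-theory, from Kirillov and Naruse~\cite{KN}, who connect it to geometry through Yang--Baxter relations and divided differences on double Grothendieck polynomials.
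Buch~\cite{Buch} and Tamvakis~\cite{Tam} expand products of this kind into set-valued tableaux.
In type $A$, Buch and Rim\'anyi~\cite{BRim} observed that a formula for restrictions contains the pipe dream formula for Grothendieck polynomials.

Section~\ref{sec:tab} defines $K_\lambda$ and writes it in terms of operators that add boxes.
Section~\ref{sec:geo} finds the same operators in equivariant $K$-theory and proves Theorem~\ref{t:sym}.
Section~\ref{sec:prod} proves Theorem~\ref{t:main} and records the resulting Littlewood-Richardson rule.

\section{Weak shifted stable Grothendieck polynomials}\label{sec:tab}

\subsection{Weak set-valued shifted tableaux}
We identify a strict partition $\lambda$ with its \emph{shifted shape}, the set of boxes $(r,c)$ with $r\le c<r+\lambda_r$, drawn in matrix coordinates.
The box $(r,c)$ lies on \emph{diagonal} $c-r$.
Thus $\lambda\in\SP_n$ exactly when $\lambda$ has no box on a diagonal $i\ge n$.
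The \emph{letters} are $1'<1<2'<2<\cdots$.

\begin{defn}[{\cite[Section~3.1]{HKPWZZ}}]\label{def:tab}
A \emph{weak set-valued shifted tableau} of shape $\lambda$, or simply a \emph{tableau}, assigns a finite nonempty multiset of letters to each box of $\lambda$, subject to three rules.
\begin{enumerate}
\item If $a$ lies in a box and $b$ lies in the next box to the right, then $a<b$, or $a=b$ is unprimed.
\item If $a$ lies in a box and $b$ lies in the next box below, then $a<b$, or $a=b$ is primed.
\item All letters on diagonal $0$ are unprimed.
\end{enumerate}
For a tableau $S$, let $x^S$ be the monomial with one factor $x_k$ for each occurrence of $k'$ or $k$.
Then $K_\lambda=\sum_S x^S$, summed over the tableaux of shape $\lambda$.
\end{defn}

We write $K_\lambda(x_1,\dots,x_m)$ for the result of setting $x_k=0$ for $k>m$.
The series $K_\lambda$ has no terms of degree less than $|\lambda|$, so infinite linear combinations of the $K_\lambda$ make sense.

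\subsection{Box-adding operators}
A box is \emph{addable} (resp.\ \emph{removable}) for $\lambda$ if adding it to $\lambda$ (resp.\ removing it from $\lambda$) gives another shifted shape.
On a diagonal $i\ge1$, adding a box turns a part $i$ into $i+1$, and removing one does the reverse.
On diagonal $0$, these operations create and delete the part $1$.
So each diagonal contains at most one box that is addable or removable.

For $i\ge0$, define a linear operator on formal linear combinations of strict partitions by
\[
u_i\lambda=
\begin{cases}
\lambda\cup\{b\}&\text{if $\lambda$ has an addable box $b$ on diagonal $i$,}\\
\lambda&\text{if $\lambda$ has a removable box on diagonal $i$,}\\
0&\text{otherwise.}
\end{cases}
\]
For a scalar $q$, put $h_i(q)=1+(q-1)u_i$ and
\begin{equation}\label{eq:A}
A_n(q)=h_{n-1}(q)\cdots h_1(q)\,h_0(q)\,h_1(q)\cdots h_{n-1}(q).
\end{equation}
Let $q_k=1/(1-x_k)$.
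Since $u_i^2=u_i$, we have $h_i(q_k)=\sum_{d\ge0}x_k^d\,u_i^d$.

\begin{lem}\label{lem:tab}
For $\lambda\in\SP_n$, the coefficient of $\lambda$ in $A_n(q_m)\cdots A_n(q_1)\,\emptyset$ is $K_\lambda(x_1,\dots,x_m)$.
\end{lem}

\begin{proof}
Record a letter $a$ on diagonal $i$ as the pair $(a,i)$.
Order the pairs permitted by rule~(3) first by their letters, breaking ties as follows:
\[
(k',n-1)<\dots<(k',1)<(k,0)<(k,1)<\dots<(k,n-1).
\]
These pairs match the factors of $A_n(q_k)$, read from right to left.
Hence the terms of the expanded product are indexed by the finite weakly increasing lists of pairs with letters at most $m$, where each $(k',i)$ or $(k,i)$ acts in its turn as $x_ku_i$.
Moving right raises the diagonal by one and moving down lowers it by one, so rules (1) and (2) say exactly this:
\begin{itemize}
\item[$(*)$] every pair in a box is smaller than every pair in its right and lower neighbors.
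\end{itemize}

Given a tableau of shape $\lambda$, write in its entries one at a time, in increasing order of their pairs.
By $(*)$, whenever a box receives an entry, its left and upper neighbors in $\lambda$ are occupied and its right and lower neighbors are not.
So the occupied boxes always form a shifted shape, and the box receiving the next entry is addable or removable for that shape.
This box is therefore determined by its diagonal $i$, and the shape changes by $u_i$.
Thus the list of pairs determines the tableau, and its operators take $\emptyset$ to $\lambda$.

Conversely, take a list whose operators send $\emptyset$ to $\lambda$, and put each letter in turn into the addable or removable box on its diagonal.
A box receives entries only while its right and lower neighbors are empty, and neighboring boxes lie on different diagonals.
So $(*)$ holds and the result is a tableau.
The two constructions are mutually inverse and preserve weights.
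\end{proof}

\begin{ex}
The tableau
\[
\ytableausetup{boxsize=.8cm}
\begin{ytableau}
11 & 12' & 3'\\
\none & 2 & 3'3
\end{ytableau}
\]
has weight $x_1^3x_2^2x_3^3$ and list
$(1,0)$, $(1,0)$, $(1,1)$, $(2',1)$, $(2,0)$, $(3',2)$, $(3',1)$, $(3,1)$.
Applying $u_0,u_0,u_1,u_1,u_0,u_2,u_1,u_1$ in this order takes $\emptyset$ to the shape $(3,2)$.
\end{ex}

\subsection{Leading terms}
The next lemma is needed only for linear independence and finiteness.
We make the invertible change of variables $y_k=x_k/(1-x_k)$.
Repeating a letter inside a box has no effect on rules (1)--(3).
Hence, as in~\cite[Proposition~3.5]{HKPWZZ}, we have $K_\lambda=\sum_S y^S$, summed over the tableaux of shape $\lambda$ whose boxes contain sets.

\begin{lem}\label{lem:lead}
Expand all series in the variables $y_k$.
\begin{enumerate}
\item[(a)] In every monomial of $K_\lambda$, the exponent of $y_1$ is at most $\lambda_1$.
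\item[(b)] If the integers $d_\nu$ are not all zero, then the possibly infinite sum $\sum_\nu d_\nu K_\nu$ contains the monomial $y^\nu=y_1^{\nu_1}y_2^{\nu_2}\cdots$ for some $\nu$ with $d_\nu\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $a$, $b$ and $c$ lie in the boxes $(r,r)$, $(r,r+1)$ and $(r+1,r+1)$ of a tableau, then $a$ and $c$ are unprimed, and so $a\le b<c$.
By induction, all letters in row $r$ are at least $r$.
In particular, $1'$ never occurs and $1$ occurs only in the first row, which gives (a).

The monomials of $K_\nu$ of least degree $|\nu|$ come from tableaux with one letter per box.
In such a tableau, at most $\nu_1+\dots+\nu_r$ entries are at most $r$.
So the exponent vectors of these monomials are lexicographically at most $\nu$, and filling each row $r$ with the letter $r$ shows that $y^\nu$ occurs.
Now among the $\nu$ with $d_\nu\ne0$ and $|\nu|$ least, take the lexicographically largest.
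Then $y^\nu$ occurs in exactly one term of the sum, which gives (b).
\end{proof}

\section{Restriction to a fixed point}\label{sec:geo}

\subsection{Equivariant Schubert classes}
Give $\mathbb{C}^{2N+1}$ the basis $e_{-N},\dots,e_N$ and the symmetric form $(e_i,e_j)=\delta_{i+j,0}$.
Then $X_N$ is the variety of isotropic subspaces of dimension $N$.
The diagonal torus $T\subset SO(2N+1)$ acts on $e_j$ by a character $t_j$, where $t_0=1$ and $t_{-j}=t_j^{-1}$.
Its representation ring is $R_N=\Z[t_1^{\pm1},\dots,t_N^{\pm1}]$.
Let $B$ be the Borel subgroup preserving each subspace $\langle e_j,\dots,e_N\rangle$.
Its simple roots, written as characters, are
\[
\alpha_i=t_{i+1}/t_i\qquad(0\le i<N).
\]
The corresponding simple reflections act on the indices of the $e_j$ and $t_j$ by $s_0=(1,-1)$ and $s_i=(i,i+1)(-i,-i-1)$ for $i\ge1$.
Let $P_i=B\cup Bs_iB$ be the minimal parabolic subgroups.

The $T$-fixed points of $X_N$ are indexed by $\lambda\in\SP_N$.
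The point $p_\lambda$ is spanned by the $e_j$ for which $j$ is a part of $\lambda$ and the $e_{-j}$ for the other $j\in\{1,\dots,N\}$.
We have $s_ip_\lambda=p_{s_i\lambda}$, where $s_i\lambda$ is obtained from $\lambda$ by adding or removing a box on diagonal $i$ if this is possible, and equals $\lambda$ otherwise.
The Schubert variety $\Omega_\lambda=\overline{Bp_\lambda}$ has codimension $|\lambda|$, and $\mo_\lambda$ is the class of its structure sheaf.
In the equivariant Grothendieck ring $K_T(X_N)$ we put
\[
\sigma_\lambda=(-1)^{|\lambda|}[\mo_{\Omega_\lambda}],
\]
with $\sigma_\lambda=0$ for $\lambda\notin\SP_N$.
We use the following standard facts.
See~\cite{KK} for the first, and~\cite[Chapters~2 and~3]{BK} and~\cite{Ram} for the other two.

\begin{enumerate}
\item[(F1)] The $\sigma_\lambda$ with $\lambda\in\SP_N$ form an $R_N$-basis of $K_T(X_N)$.
Restriction to a fixed point $p$ is an $R_N$-algebra homomorphism $\xi\mapsto\xi|_p$ with values in $R_N$, and a class is determined by its restrictions.
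The last statement also holds for $P_i/B\cong\mathbb{P}^1$.
\item[(F2)] If $|s_i\lambda|\ge|\lambda|$, then $\Omega_\lambda$ is $P_i$-stable.
Otherwise the action map $P_i\times^B\Omega_\lambda\to X_N$ is birational onto $\Omega_{s_i\lambda}$.
\item[(F3)] Schubert varieties have rational singularities.
A proper birational morphism $f\colon Z\to Y$ of complex varieties with rational singularities satisfies $Rf_*\mo_Z=\mo_Y$.
\end{enumerate}

\subsection{The restriction formula}\label{sec:restr}
We collect the restrictions at a fixed point $p$ in the formal sum
\[
\Psi(p)=\sum_\lambda(\sigma_\lambda|_p)\,\lambda .
\]
The reflections act on such sums through their coefficients only.

\begin{lem}[Graham~\cite{Gra}, Willems~\cite{Wil}]\label{lem:GW}
For any $i_1,\dots,i_\ell\in\{0,\dots,N-1\}$,
\[
\Psi(s_{i_1}\cdots s_{i_\ell}\,p_\emptyset)=h_{i_1}(\beta_1)\cdots h_{i_\ell}(\beta_\ell)\,\emptyset,
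\qquad\text{where }\beta_k=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k}).
\]
\end{lem}

\begin{proof}
The point $p_\emptyset$ lies in the open $B$-orbit, so $\Psi(p_\emptyset)=\emptyset$.
By induction on $\ell$, it suffices to prove that $\Psi(s_ip)=h_i(\alpha_i)\,s_i\Psi(p)$ for each fixed point $p$.
We compare the coefficients of $\lambda\in\SP_N$, noting that no other shapes occur on either side.
For any $T$-stable subvariety $Y$, translation by $s_i$ gives
\begin{equation}\label{eq:move}
[\mo_{s_iY}]|_{s_ip}=s_i\big([\mo_Y]|_p\big).
\end{equation}

Suppose $\lambda$ has no removable box on diagonal $i$.
Then $\lambda$ does not occur in the image of $u_i$, so we need $\sigma_\lambda|_{s_ip}=s_i(\sigma_\lambda|_p)$.
This is~\eqref{eq:move}, because $s_i\Omega_\lambda=\Omega_\lambda$ by (F2).

Now suppose that removing a box on diagonal $i$ from $\lambda$ gives $\mu$.
The shapes that $u_i$ sends to $\lambda$ are $\lambda$ and $\mu$, so we need
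\begin{equation}\label{eq:need}
\sigma_\lambda|_{s_ip}=\alpha_i\,s_i(\sigma_\lambda|_p)+(\alpha_i-1)\,s_i(\sigma_\mu|_p).
\end{equation}
The line $P_i/B$ has fixed points $0=B$ and $\infty=s_iB$, with cotangent characters $\alpha_i$ and $\alpha_i^{-1}$.
In $K_T(P_i/B)$ we have
\[
[\mo_0]=\alpha_i[\mo_\infty]+(1-\alpha_i),
\]
since both sides restrict to $1-\alpha_i$ at $0$ and to zero at $\infty$.
Pull this back to $Z=P_i\times^B\Omega_\lambda$, a locally trivial bundle over $P_i/B$ with fiber $\Omega_\lambda$, and push it forward to $X_N$.
The fibers over $0$ and $\infty$ map isomorphically onto $\Omega_\lambda$ and $s_i\Omega_\lambda$, and $[\mo_Z]$ maps to $[\mo_{\Omega_\mu}]$ by (F2) and (F3).
Therefore
\[
[\mo_{\Omega_\lambda}]=\alpha_i[\mo_{s_i\Omega_\lambda}]+(1-\alpha_i)[\mo_{\Omega_\mu}].
\]
Here $\Omega_\mu=s_i\Omega_\mu$ by (F2).
Restricting to $s_ip$, using~\eqref{eq:move} and multiplying by $(-1)^{|\lambda|}$ gives~\eqref{eq:need}.
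\end{proof}

\subsection{$K_\lambda$ as a restriction}
Fix $n,m\ge1$, and put
\[
N=n+m,\qquad p=p_{(N,\,N-1,\,\dots,\,n+1)}\in X_N .
\]
Let $\theta\colon R_N\to\Z[[x_1,\dots,x_m]]$ be the ring homomorphism with
\[
\theta(t_1)=\dots=\theta(t_n)=1,\qquad\theta(t_{n+k})=q_k=\frac1{1-x_k}\quad(1\le k\le m).
\]
Then $\phi(\xi)=\theta(\xi|_p)$ defines a ring homomorphism $\phi\colon K_T(X_N)\to\Z[[x_1,\dots,x_m]]$.

\begin{prop}\label{prop:key}
The map $\phi$ has the following properties.
\begin{enumerate}
\item[(a)] If $\lambda\in\SP_n$, then $\phi(\sigma_\lambda)=K_\lambda(x_1,\dots,x_m)$.
\item[(b)] For every $\nu$, the series $\phi(\sigma_\nu)$ has no terms of degree less than $|\nu|$.
\end{enumerate}
\end{prop}

\begin{proof}
The element
\[
r_j=s_{j-1}\cdots s_1s_0s_1\cdots s_{j-1}
\]
is the transposition $(j,-j)$, so $p=r_N\cdots r_{n+1}\,p_\emptyset$.
We apply Lemma~\ref{lem:GW} to this word.
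The roots attached to the letters of $r_j$ are
\begin{align*}
s_{j-1}\cdots s_{i+1}(t_{i+1}/t_i)&=t_j/t_i&&(j>i\ge0),\\
s_{j-1}\cdots s_1s_0s_1\cdots s_{i-1}(t_{i+1}/t_i)&=t_jt_i&&(1\le i<j).
\end{align*}
Indeed, the first permutation sends $i+1\mapsto j$ and fixes $i$, while the second sends $i+1\mapsto i$ and $i\mapsto-j$.
The prefix $r_N\cdots r_{j+1}$ fixes $t_1,\dots,t_j$, and hence fixes these roots.
So $\Psi(p)=H_N\cdots H_{n+1}\,\emptyset$, where
\[
H_j=h_{j-1}(t_j/t_{j-1})\cdots h_1(t_j/t_1)\;h_0(t_j)\;h_1(t_jt_1)\cdots h_{j-1}(t_jt_{j-1}).
\]

No operator removes boxes, and every shape in the image of $u_i$ has a box on diagonal $i$.
Thus deleting all factors $h_i$ with $i\ge n$ does not change the coefficient of a shape $\lambda\in\SP_n$.
After this deletion, $\theta$ turns $H_{n+k}$ into $A_n(q_k)$.
Now (a) follows from Lemma~\ref{lem:tab}.

For (b), a term of $H_N\cdots H_{n+1}$ that takes $\emptyset$ to $\nu$ contains at least $|\nu|$ operators $u_i$.
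Each comes with a factor $\beta-1$ for some root $\beta$, and $\theta(\beta-1)$ has no constant term.
\end{proof}

\begin{ex}
Let $n=m=2$, and recall that $y_k=q_k-1$.
Then $A_2(q_1)\,\emptyset=\emptyset+y_1\,(1)+y_1^2\,(2)$.
The operator $A_2(q_2)$ takes these three shapes to $(2,1)$ with coefficients $0$, $y_2^2$ and $y_2(1+y_2)$.
Hence
\[
\phi(\sigma_{(2,1)})=K_{(2,1)}(x_1,x_2)=y_1y_2(y_1+y_2+y_1y_2)=(q_1-1)(q_2-1)(q_1q_2-1).
\]
\end{ex}

\subsection{Symmetry}
The reflections that permute the last $m$ coordinates preserve both the point and the Schubert variety.

\begin{proof}[Proof of Theorem~\ref{t:sym}]
Choose $n$ with $\lambda\in\SP_n$.
Let $1\le k<m$ and $i=n+k$.
Then $s_ip=p$, and $s_i\Omega_\lambda=\Omega_\lambda$ by (F2).
By~\eqref{eq:move}, the restriction $\sigma_\lambda|_p$ is unchanged when $t_{n+k}$ and $t_{n+k+1}$ are exchanged.
By Proposition~\ref{prop:key}(a), the series $K_\lambda(x_1,\dots,x_m)$ is unchanged when $x_k$ and $x_{k+1}$ are exchanged.
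Since $m$ is arbitrary, $K_\lambda$ is symmetric.
\end{proof}

\section{Structure constants and a Littlewood-Richardson rule}\label{sec:prod}

\subsection{Structure constants}
Fix strict partitions $\lambda$ and $\mu$.
By (F1), for each $N$ there are unique $C^\nu_N\in R_N$ such that
\begin{equation}\label{eq:C}
\sigma_\lambda\sigma_\mu=\sum_{\nu\in\SP_N}C_N^\nu\,\sigma_\nu\qquad\text{in }K_T(X_N).
\end{equation}
Forgetting the torus action sends each $t_j$ to $1$ and $\sigma_\nu$ to $(-1)^{|\nu|}\mo_\nu$.
So it sends $C_N^\nu$ to the integer $c^\nu_{\lambda,\mu}$ that~\eqref{eq:c} defines for $X_N$.

\begin{lem}\label{lem:stable}
If $n\le N$ and $\nu\in\SP_n$, then $C_N^\nu=C_n^\nu$.
In particular, $C_N^\nu$ involves only $t_1,\dots,t_n$, and $c^\nu_{\lambda,\mu}$ is the same for $X_n$ and $X_N$.
\end{lem}

\begin{proof}
For $\kappa\in\SP_n$, the point $p_\kappa$ is reached from $p_\emptyset$ by a word in $s_0,\dots,s_{n-1}$.
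By Lemma~\ref{lem:GW}, the sum $\Psi(p_\kappa)$ is the same for $X_N$ as for $X_n$, and so involves only shapes in $\SP_n$.
Restricting~\eqref{eq:C} to these points shows that $(C_N^\nu)_{\nu\in\SP_n}$ and $(C_n^\nu)_{\nu\in\SP_n}$ solve the same linear system
\[
(\sigma_\lambda|_{p_\kappa})(\sigma_\mu|_{p_\kappa})=\sum_{\nu\in\SP_n}C^\nu\,(\sigma_\nu|_{p_\kappa})\qquad(\kappa\in\SP_n)
\]
over the domain $R_N$.
The matrix of the system is square, and its determinant is nonzero by (F1) for $X_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Choose any $m\ge1$ and any $n\ge1$ with $\lambda,\mu\in\SP_n$.
Apply $\phi$ to~\eqref{eq:C} with $N=n+m$.
For $\nu\in\SP_n$, Lemma~\ref{lem:stable} gives $\theta(C_N^\nu)=c^\nu_{\lambda,\mu}$.
Every other $\nu$ has $|\nu|>n$.
So Proposition~\ref{prop:key} gives
\[
K_\lambda K_\mu=\sum_{\nu\in\SP_n}c^\nu_{\lambda,\mu}K_\nu+(\text{terms of degree greater than }n)
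\]
in the variables $x_1,\dots,x_m$.
Since $n$ and $m$ may be arbitrarily large, $K_\lambda K_\mu=\sum_\nu c^\nu_{\lambda,\mu}K_\nu$.

Let $d=\lambda_1+\mu_1$.
By Lemma~\ref{lem:lead}(a), the exponent of $y_1$ is at most $d$ in every monomial of
\[
K_\lambda K_\mu-\sum_{\nu_1\le d}c^\nu_{\lambda,\mu}K_\nu=\sum_{\nu_1>d}c^\nu_{\lambda,\mu}K_\nu .
\]
By Lemma~\ref{lem:lead}(b), all the coefficients on the right vanish.
Lemma~\ref{lem:lead}(b) also shows that the $K_\nu$ are linearly independent, so they form a basis of the ring $\Gamma$.
Comparing the product formula with~\eqref{eq:c} shows that $K_\lambda\mapsto(-1)^{|\lambda|}\mo_\lambda$ is a ring homomorphism.
It sends the $K_\lambda$ with $\lambda\in\SP_n$ to a basis of $K(X_n)$ and the others to zero.
\end{proof}

\subsection{The Littlewood-Richardson rule}
By Theorem~\ref{t:main}, any rule for multiplying the $\mo_\lambda$ is a rule for multiplying the $K_\lambda$.
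For example, call an increasing tableau $U$ of shifted shape $\mu$ a \emph{unique rectification target} if no increasing skew tableau that rectifies to $U$ under shifted $K$-jeu de taquin has any other rectification.
Buch and Samuel~\cite[Corollary~4.8]{BS}, extending~\cite[Theorem~1.2]{CTY}, prove that for such $U$ the constant $c^\nu_{\lambda,\mu}$ counts the increasing shifted tableaux of shape $\nu/\lambda$ that rectify to $U$.
Quoting their theorem, we obtain the following.

\begin{cor}
Let $U$ be a unique rectification target of shape $\mu$.
The coefficient of $K_\nu$ in $K_\lambda K_\mu$ is the number of increasing shifted tableaux of shape $\nu/\lambda$ that rectify to $U$.
\end{cor}

This is the rule of~\cite[Section~4]{HKPWZZ}, where the rectification is computed by shifted Hecke insertion.
There the same theorem of Buch and Samuel is used in the opposite direction, to pass from the rule to Theorem~\ref{t:main}.

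\end{document}
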